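\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\Ea}{\mathsf{E}_a}
\newcommand{\Eb}{\mathsf{E}_b}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\diag}{diag}
\let\phi=\varphi
\let\epsilon=\varepsilon

\theoremstyle{definition}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newenvironment{remarks}{\par\vspace{1ex}\noindent\textbf{Remarks.}\begin{itemize}}{\end{itemize}}

\title{The outlier eigenvalues and eigenvectors of arbitrary-rank non-normal perturbations of large rotationally invariant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

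\begin{abstract}
We determine the outliers of $\vb A+\vb T$, where $\vb A$ is a rotationally invariant non-Hermitian random matrix and $\vb T$ is a deterministic matrix that need be neither normal nor of low rank. We prove a necessary and sufficient condition for an isolated eigenvalue of $\vb T$ to produce outliers. We find their number, their location and their eigenvectors, for any multiplicity $o(N)$. For fixed multiplicity and arbitrary Jordan structure, we find the limit law of their fluctuations. The formulas of Bousseyroux and Potters for finite-rank normal $\vb T$ are a special case. Their conjectured transition curve is proved under a condition on the edge of the spectrum of $\vb A$, and shown to fail without it.
\end{abstract}

An isolated eigenvalue of a large matrix, called a spike, may or may not survive the addition of noise. When it survives, the noisy matrix has an outlier, whose eigenvector remembers the direction of the spike. The passage between the two regimes is the Baik--Ben~Arous--P\'ech\'e transition~\cite{BBP}.

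For Hermitian rotationally invariant noise, outliers and their eigenvectors were described in~\cite{BGN} for perturbations of finite rank. Perturbations of full rank were treated in~\cite{BBCF} through free subordination, and a growing number of spikes in~\cite{Thompson}. Fluctuations under full-rank perturbations were obtained in~\cite{CP} for GUE noise.

Most non-Hermitian results concern one type of noise. Finite-rank perturbations are understood for i.i.d.~\cite{Tao}, elliptic~\cite{OR,BGCR}, bi-invariant~\cite{BGR} and Hermitian~\cite{Rochet} noise, and~\cite{BGR,Rochet,BGCR} include the effect of Jordan blocks. Full-rank perturbations have been studied for i.i.d.\ noise~\cite{BC,BBCC} and, as regards the location of outliers, for bi-invariant noise~\cite{HYZ}. Outlier eigenvectors of the Ginibre ensemble are studied in~\cite{Fyodorov,DFT}. The closest work to ours is that of Bousseyroux and Potters~\cite{BP}, who allow any rotationally invariant $\vb A$ and take $\vb T$ normal and of finite rank. They express the position, overlap and variance of an outlier through the transforms of~\cite{BPR}. A multiplicative version, again for finite-rank normal $\vb T$, is given in~\cite{BPmult}. For $\vb T$ of full rank, \cite{BPedge} derives candidate curves for the edge of the bulk, but does not treat outliers.

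This paper keeps the general noise of~\cite{BP} and removes both restrictions on $\vb T$. Once $\vb T$ has a bulk of its own, the matrix seen by the spike is no longer rotationally invariant, so the argument of~\cite{BP} does not apply. We start instead from a factorization of the resolvent due to Haagerup~\cite{Haagerup}, which Lehner~\cite{Lehner} used to compute spectra of free sums. We show that it covers the whole resolvent set. We then use it at finite $N$ to obtain an isotropic law and a central limit theorem for the resolvent.

\section{General setting and main results}

Let $\vb M=\vb A+\vb T$ be of size $N$ and let $\tau_N=\Tr/N$. The matrix $\vb T$ is deterministic, and the law of $\vb A$ is invariant under unitary conjugation. Let $a,b$ be $*$-free elements of a von Neumann algebra with a faithful normal tracial state $\tau$. We assume the following.
\begin{itemize}
\item[(H1)] The matrices $\vb T$ and, almost surely, $\vb A$ are bounded in operator norm and converge in $*$-moments to $b$ and $a$ respectively.
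\item[(H2)] Almost surely, $\limsup_N\|(\zeta-\vb A)^{-1}\|<\infty$ for every $\zeta\notin\spec(a)$.
\end{itemize}
Hypothesis (H2) says that the noise has no outliers or pseudospectrum of its own outside $\spec(a)$. It holds whenever $\vb A$ converges strongly, for instance for polynomials in independent Ginibre, GUE and Haar unitary matrices~\cite{CM}. We call $\Sigma=\spec(a+b)$ the bulk. We write $\|x\|_2^2=\tau(x^*x)$ and
\[
\g_b(s)=\tau\big((s-b)^{-1}\big),\qquad h_b(s)=\|(s-b)^{-1}\|_2^2,
\]
and likewise for $a$. The conditional expectations onto the von Neumann algebras $\mathcal A$ of $a$ and $\mathcal B$ of $b$ are denoted by $\Ea$ and $\Eb$.

\paragraph{The outlier equation.} For $s\notin\spec(b)$ and $z\in\C$, set
\begin{equation}\label{xy}
g=\g_b(s),\qquad y=(s-b)^{-1}-g,\qquad k=a-(z-s),\qquad x=k(1-gk)^{-1}.
\end{equation}
We call $(z,s)$ a \emph{solution} if $1-gk$ is invertible and
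\begin{equation}\label{sol}
\tau(x)=0 .
\end{equation}
For a solution, put $\theta=\|x\|_2^2$, $\eta=\|y\|_2^2=h_b(s)-|g|^2$, and
\begin{equation}\label{Delta}
\rho=\frac{\theta}{1+|g|^2\theta},\qquad
\Delta(z,s)=1-\rho\,h_b(s)=\frac{1-\theta\eta}{1+|g|^2\theta}.
\end{equation}
These are familiar quantities. If $g\ne0$ and $\zeta=z-s+1/g$, then $1-gk=g(\zeta-a)$ and $g(1+gx)=(\zeta-a)^{-1}$. So $(z,s)$ is a solution exactly when $\zeta\notin\spec(a)$ and $\g_a(\zeta)=\g_b(s)$. In the notation of~\cite{BP,BPR}, $\zeta$ selects a branch of the $\mathcal R$-transforms, and
\begin{equation}\label{dictionary}
z=s+\mathcal R_{2,\vb A}\big(0,\g_b(s)\big),\qquad
\rho=\frac1{|g|^2}-\frac1{h_a(\zeta)}=\partial_\alpha\mathcal R_{1,\vb A}\big(0,\g_b(s)\big).
\end{equation}
If $g=0$, the only solution is $z=s+\tau(a)$, and $\rho=\|a-\tau(a)\|_2^2$. The proofs use only \eqref{xy}--\eqref{Delta}.

The first result, proved in Appendix~\ref{sec:free}, decides which solutions matter.

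\begin{result}\label{res1}
For $z\notin\Sigma$, the operator $\Eb[(z-a-b)^{-1}]$ either equals $(\omega(z)-b)^{-1}$ for some $\omega(z)\in\C\setminus\spec(b)$, or is zero, in which case we set $\omega(z)=\infty$. For $z,s\in\C$,
\begin{equation}\label{criterion}
z\notin\Sigma\ \text{ and }\ \omega(z)=s
\quad\Longleftrightarrow\quad
(z,s)\text{ is a solution and }\Delta(z,s)>0 .
\end{equation}
If $\omega(z)=\infty$, the function defined by exchanging $a$ and $b$ is finite at $z$.

Suppose in addition that $h_a(\zeta)\to\infty$ as $\zeta$ approaches $\spec(a)$. If $z_n\notin\Sigma$ tends to a point of $\Sigma$ and $\omega(z_n)\to s\in\C\setminus\spec(b)$, then $\Delta(z_n,\omega(z_n))\to0$.
\end{result}

The function $\omega$ is analytic on the open set where it is finite, since $\omega(z)=b+\Eb[(z-a-b)^{-1}]^{-1}$.

\paragraph{Spikes.} A point $s$ is \emph{separated} if there is a disc $|w-s|\le\epsilon_0$, disjoint from $\spec(b)$, such that
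\begin{equation}\label{separated}
\limsup_{N\to\infty}\ \sup_{\epsilon\le|w-s|\le\epsilon_0}\|(w-\vb T)^{-1}\|<\infty
\qquad\text{for every }0<\epsilon\le\epsilon_0 .
\end{equation}
Let $\vb P$ be the Riesz projection of $\vb T$ for this disc, and $m=m_N\geq0$ its rank. The $m$ eigenvalues of $\vb T$ in the disc tend to $s$. We shall see that $m=o(N)$ automatically, and we impose no other bound. If $\vb T$ has bounded rank and its nonzero eigenvalues do not depend on $N$, then $b=0$ and every $s\neq0$ is separated, by Cramer's rule.

Fix $c_0$ outside the disc and remove the spike by setting
\[
\vb B=\vb T(1-\vb P)+c_0\vb P .
\]
We denote by $\omega_N(z)$ the finite-$N$ version of $\omega(z)$. It is obtained by solving \eqref{sol} for its second argument, with $(a,b,\tau)$ replaced by $(\vb A,\vb B,\tau_N)$. It is constructed in Appendix~\ref{sec:location}, where we also show that $\omega_N\to\omega$.

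The three parts of the main result are proved in Appendices~\ref{sec:location}, \ref{sec:vectors} and~\ref{sec:fluct}.

\begin{result}\label{res2}
Assume (H1) and (H2), and let $z_0\notin\Sigma$. If $\omega(z_0)=\infty$, or if $\omega(z_0)$ is separated with $m=0$, then with probability tending to one $\vb M$ has no eigenvalue in a fixed neighbourhood of $z_0$.

Suppose now that $s=\omega(z_0)$ is separated and that $\omega-s$ has a zero of finite order $q$ at $z_0$. Evaluate \eqref{xy} and \eqref{Delta} at $(z_0,s)$.
\begin{enumerate}
\item[\textbf{(i)}] \textbf{Outlier location.} For every small enough $r>0$, with probability tending to one, $\vb M$ has exactly $qm$ eigenvalues in the disc $|z-z_0|<r$, counted with multiplicity.

\item[\textbf{(ii)}] \textbf{Eigenvector alignment.} Let $\vb\Pi$ be the orthogonal projection onto the range of $\vb P$. In probability, uniformly over the unit right eigenvectors $\phi$ of these outliers,
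\begin{equation}\label{overlap}
\|\vb\Pi\phi\|^2\longrightarrow\Delta=1-\rho\,h_b(s),\qquad \|(\vb T-s)\vb\Pi\phi\|\longrightarrow0 .
\end{equation}
Moreover, for every bounded deterministic sequence of matrices $\vb F$, with $\vb\Gamma_s=(s-\vb B)^{-1}$,
\begin{equation}\label{profile}
\phi^*\vb F\phi=(\vb\Pi\phi)^*\vb F(\vb\Pi\phi)+\rho\,\tau_N(\vb\Gamma_s^*\vb F\vb\Gamma_s)+o(1).
\end{equation}
If $m=q=1$ and $\ell$ is a unit left eigenvector of the outlier, its squared condition number is
\begin{equation}\label{condition}
\frac1{|\ell^*\phi|^2}=\frac{\|\vb P\|^2}{|\omega'(z_0)|^2\,\Delta^2}+o(1).
\end{equation}

\item[\textbf{(iii)}] \textbf{Fluctuations.} Let $a$ be non-scalar and $m$ fixed. Suppose that $\vb P=\vb R\vb L^*$, where the $N\times m$ matrices $\vb R,\vb L$ satisfy
\[
\vb L^*\vb R=1,\qquad \vb R^*\vb R\to Q_R,\qquad \vb L^*\vb L\to Q_L .
\]
Suppose that $\vb L^*\vb T\vb R$ is an upper triangular Jordan matrix with a single eigenvalue $s_N$ and fixed block sizes $p_1,\dots,p_n$. Let $\Xi$ be the centred complex Gaussian $m\times m$ matrix with
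\begin{equation}\label{cov}
\E\,\Xi_{ij}\overline{\Xi_{kl}}=\frac\rho\Delta\,(Q_L)_{ik}(Q_R)_{lj},\qquad
\E\,\Xi_{ij}\Xi_{kl}=\frac{\tau(x^2)}{1-\tau(x^2)\tau(y^2)}\,\delta_{il}\delta_{jk}.
\end{equation}
For a block size $p$, let $\Xi^{(p)}$ be the submatrix formed by the last rows and first columns of the blocks of size at least $p$. Let $I_p$ be the diagonal projection onto the blocks of size exactly $p$, and let $m_p=\sum_{p_j<p}p_j$. As $\lambda$ runs over the outliers in (i), the points $N^{1/(2p)}(\omega_N(\lambda)-s_N)$ converge in law, for the vague topology, to the zeros of
\begin{equation}\label{poly}
F_p(w)=w^{m_p}\det\big(w^pI_p-\Xi^{(p)}\big),
\end{equation}
each repeated $q$ times.

In particular, let $m=q=1$ and let $z_N\to z_0$ solve $\omega_N(z_N)=s_N$. Then $\sqrt N(\lambda-z_N)$ converges in law to a centred complex Gaussian variable $Z$ with
\begin{equation}\label{variance}
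\E|Z|^2=\lim_N\|\vb P\|^2\;\frac{\rho\,|1+\mathcal R'\g_b'(s)|^2}{1-\rho\,h_b(s)},\qquad
\E Z^2=\mathcal R'\big(1+\mathcal R'\g_b'(s)\big),
\end{equation}
where $\mathcal R'=\tau(x^2)/(1+g^2\tau(x^2))=\partial_\beta\mathcal R_{2,\vb A}(0,g)$.
\end{enumerate}
\end{result}

\begin{remarks}
\item \emph{Finite rank.} Take $\vb T=s\,uu^*$ with $u$ a unit vector. Then $b=0$, $g=1/s$, $h_b(s)=1/|s|^2$, $\g_b'(s)=-1/s^2$ and $\|\vb P\|=1$. Equations \eqref{dictionary}, \eqref{overlap} and the first formula in \eqref{variance} become the three statements of~\cite{BP}. The second formula in \eqref{variance} completes the description of the Gaussian law, which is not circular in general. For a non-normal spike $s\,uv^*$ with $v^*u=1$, the position and the overlap are unchanged, while the variance is multiplied by $\|u\|^2\|v\|^2$.

\item \emph{The transition.} Bousseyroux and Potters conjectured, for finite rank, that the transition takes place where the overlap vanishes. The last statement of Result~\ref{res1} proves this for perturbations of any rank, provided $h_a$ diverges at the edge of $\spec(a)$. The proviso cannot be dropped. Let $\vb A$ be normal, with eigenvalues in the unit disc and limiting density $\frac2\pi(1-|w|^2)$, and let $\vb T=s\,uu^*$. For $|s|>1$ there is an outlier at $s$, and
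\[
\Delta^{-1}=|s|^2h_a(s)=|s|^2\int_0^1\frac{2(1-t)}{|s|^2-t}\,dt\longrightarrow2\qquad(|s|\downarrow1).
\]
The outlier therefore reaches the bulk with overlap $1/2$. This mechanism is known for Hermitian matrices~\cite{BGN,Bocchi}.

\item \emph{The bulk.} Criterion \eqref{criterion} and its version with $a,b$ exchanged describe $\C\setminus\Sigma$ exactly. For $g\neq0$, the $L^2$ criterion $\theta\eta<1$ and the implication from right to left go back to Lehner~\cite{Lehner}. The curves $\Delta=0$ are the candidate edges of~\cite{BPedge}. The implication from left to right guarantees that Result~\ref{res2} leaves out no component of $\C\setminus\Sigma$.

\item \emph{Bi-invariant noise.} Here $z=s$ and $\rho=r_+^2$, where $r_+$ is the outer radius of the ring. A spike produces an outlier if and only if $r_+^2h_b(s)<1$, in agreement with the stability result of~\cite{HYZ}. Result~\ref{res2} adds the overlap $1-r_+^2h_b(s)$ and, for a simple spike, the variance $\lim\|\vb P\|^2r_+^2/(1-r_+^2h_b(s))$.

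\item \emph{Hermitian matrices.} If $\vb A$ and $\vb T$ are Hermitian, then $\rho=\mathcal R'$, $h_b=-\g_b'$ and $\Delta=1/\omega'(z_0)$, which is the overlap found in~\cite{BBCF}. Part (iii) shows that a simple outlier of that model is asymptotically Gaussian with variance $\mathcal R'\Delta/N$.

\item \emph{A weak spike.} Let $b$ be a Haar unitary and $|s|<1$, so that $g=0$ and $h_b(s)=1/(1-|s|^2)$. For any noise, put $v=\|a-\tau(a)\|_2^2$. The spike produces an outlier if and only if $|s|^2+v<1$. It lies at $s+\tau(a)$ and has overlap $1-v/(1-|s|^2)$.

\item \emph{Centring and scale.} The use of $\omega_N$ in (iii) is necessary, since (H1) gives no rate of convergence. If $\omega_N-\omega$ and $s_N-s$ are $o(N^{-1/2})$, then each block of size $p$ contributes $pq$ outliers at distance of order $N^{-1/(2pq)}$ from $z_0$.

\item \emph{Scope.} We make no claim inside $\Sigma$, which can be larger than the support of the limiting eigenvalue distribution, nor in the critical window of the transition. The excluded case $q=\infty$ occurs only if $\g_a$ is a nonzero constant on an open set.
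\end{remarks}

\appendix
\section{APPENDICES}

We first record some algebra, valid for operators and for matrices. With the notation \eqref{xy} and $\Gamma=(s-b)^{-1}=g+y$,
\begin{equation}\label{factor}
z-a-b=(1-k\Gamma)(s-b)=(1-gk)(1-xy)(s-b).
\end{equation}
This is the factorization of~\cite{Haagerup,Lehner}, written so that $g=0$ is allowed. When $1-xy$ is invertible, put
\begin{equation}\label{defS}
W=(1-xy)^{-1},\quad W'=(1-yx)^{-1},\quad S=Wx=xW',\quad \widetilde S=yW=W'y .
\end{equation}
Then $W=1+Sy=1+x\widetilde S$ and $W'=1+yS=1+\widetilde Sx$, so that $S=x+x\widetilde Sx$ and $\widetilde S=y+ySy$. Since $(1-gk)^{-1}=1+gx$, the resolvent $G=(z-a-b)^{-1}=\Gamma W(1+gx)$ satisfies
\begin{equation}\label{resolvent}
G=\Gamma+\Gamma S\Gamma=g(1+gx)+(1+gx)\widetilde S(1+gx).
\end{equation}

We also need a form of the Haagerup inequality~\cite{HL,Lehner}, whose proof we recall.

\begin{lemma}\label{haagerup}
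Let $x,y$ be $*$-free and centred, with norms at most $\Lambda$ and $\|x\|_2\|y\|_2\le\kappa$. Then $\|(xy)^n\|\le(4n+1)\Lambda^2\kappa^{n-1}$.
\end{lemma}

\begin{proof}
In the $L^2$ space of the free product, let $\pi$ project onto the centred alternating words that begin in the algebra of $x$. On the range of $\pi^\perp$, left multiplication by $x$ adds a letter and multiplies norms by $\|x\|_2$. Hence $x=\pi x\pi^\perp+\pi x\pi+\pi^\perp x\pi$. These creation, neutral and annihilation parts have norms at most $\|x\|_2$, $\|x\|$ and $\|x\|_2$. Decompose $y$ in the same way. The two projections are orthogonal, so in a nonzero term of $(xy)^n$ a neutral or annihilation factor can only be followed by an annihilation factor. There remain $2n+1$ terms with no neutral factor and $2n$ terms with one. Each has norm at most $\Lambda^2\kappa^{n-1}$.
\end{proof}

\subsection{Proof of Result~\ref{res1}}\label{sec:free}

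\paragraph{From right to left in \eqref{criterion}.} If $\Delta>0$ then $\theta\eta<1$. By Lemma~\ref{haagerup}, $1-xy$ is invertible and $S=\sum_{n\geq0}(xy)^nx$. Thus $z\notin\Sigma$ by \eqref{factor}. Freeness gives $\Eb S=0$, so $\Eb G=\Gamma$ by \eqref{resolvent}.

\paragraph{A derivation.} For the converse we use Voiculescu's liberation derivation~\cite{V99}. The idea of obtaining subordination from a derivation is also his~\cite{V00}. On the algebraic free product $\mathcal P$ of $\mathcal A$ and $\mathcal B$, let $\delta:\mathcal P\to\mathcal P\otimes\mathcal P$ be the derivation that vanishes on $\mathcal B$ and satisfies $\delta f=f\otimes1-1\otimes f$ for $f\in\mathcal A$. Applied to a centred alternating word, $\delta$ gives a signed sum of terms (prefix)$\,\otimes\,$(suffix). Freeness therefore yields
\begin{equation}\label{freeSD}
(\tau\otimes\tau)\circ\delta=0 .
\end{equation}

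This identity extends to products containing inverses, with $\delta(f^{-1})=-f^{-1}(\delta f)f^{-1}$. To see this, close the graph of $\delta$ for the operator norm and the projective tensor norm. The closure is an algebra under the Leibniz product, and \eqref{freeSD} holds on it. If $f\in\mathcal P$ is invertible as an operator, then $e=1-f^*f/\|f\|^2$ has norm less than one and $f^{-1}=\|f\|^{-2}\sum_ne^nf^*$. This series converges in the graph norm, because $\|\delta(e^n)\|\le n\|e\|^{n-1}\|\delta e\|$. Its sum is a left inverse of $(f,\delta f)$, which forces the stated formula.

\paragraph{The form of $\Eb G$.} Let $z\notin\Sigma$ and write $\Gamma=\Eb G$. We have $\delta G=Ga\otimes G-G\otimes aG$. For $f\in\mathcal B$, \eqref{freeSD} applied to $\Gamma^*Gf$ gives
\[
\tau(\Gamma^*Ga)\,\tau(\Gamma f)=\|\Gamma\|_2^2\;\tau\big(\Eb[aG]f\big).
\]
If $\Gamma\ne0$, it follows that $\Eb[aG]=(z-s)\Gamma$ for some scalar $s$. Applying $\Eb$ to $(z-a-b)G=1$ gives $(s-b)\Gamma=1$. One-sided inverses are inverses in a finite von Neumann algebra, so $\Gamma=(s-b)^{-1}$.

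In the same way, $\Ea G$ is either $0$ or of the form $(\zeta-a)^{-1}$. The two expectations cannot both vanish, since $\tau((z-a-b)G)=1$. This proves the assertion about $\omega(z)=\infty$.

\paragraph{The pair $(z,\omega(z))$ is a solution.} Let $s=\omega(z)$ be finite. Then $\tau(G)=g$ and $\tau(aG)=(z-s)g$. If $\Ea G=(\zeta-a)^{-1}$, we also have $\tau(aG)=\zeta g-1$.

If $g\ne0$, then $\Ea G\neq0$. Hence $\zeta=z-s+1/g$ and $\g_a(\zeta)=g$, as required.

If $g=0$, the two expressions for $\tau(aG)$ are incompatible, so $\Ea G=0$. Apply $\Eb$ to $G=\Gamma+\Gamma k\Gamma+\Gamma kGk\Gamma$ to get $\tau(k)+\Eb[kGk]=0$. Taking the trace, $\tau(x)=\tau(k)=-\tau(k^2\Ea G)=0$.

In both cases $(z,s)$ is a solution and $\Ea G=g(1+gx)$. By \eqref{factor}, $1-xy$ is invertible, and \eqref{resolvent} gives
\[
\Eb S=0,\qquad \Ea\widetilde S=0 .
\]

\paragraph{Positivity of $\Delta$.} From $\Eb S=0$ we get $\Eb W=\Eb W'=1$. Moreover,
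\[
\delta S=S\otimes W'-W\otimes S,\qquad \delta(S^*)=S^*\otimes W^*-W'^*\otimes S^* .
\]
For $f,f'\in\mathcal B$, \eqref{freeSD} applied to $S^*fSf'$ therefore reads $\tau(S^*fSf')=\tau(S^*fS)\tau(f')$. Applied to $SS^*f$, it reads $\tau(SS^*f)=\|S\|_2^2\tau(f)$. Together these give $\|ySy\|_2^2=\eta^2\|S\|_2^2$. The two terms of $\widetilde S=y+ySy$ are orthogonal, since $\Eb S=0$. This proves the first of the identities
\[
\|\widetilde S\|_2^2=\eta+\eta^2\|S\|_2^2,\qquad \|S\|_2^2=\theta+\theta^2\|\widetilde S\|_2^2 .
\]
The second follows from $\Ea\widetilde S=0$ by exchanging the two algebras. Hence $(1-\theta^2\eta^2)\|S\|_2^2=\theta(1+\theta\eta)$. If $\theta>0$ this forces $\theta\eta<1$, and if $\theta=0$ that inequality is trivial. So $\Delta>0$, and \eqref{criterion} is proved.

\paragraph{The last statement.} Let $z_n\to z\in\Sigma$, and suppose that $\Delta_n\ge d>0$ along a subsequence. By \eqref{Delta}, $1+|g_n|^2\theta_n\le1/d$. If $\g_b(s)\ne0$, then $h_a(\zeta_n)=|g_n|^2(1+|g_n|^2\theta_n)$ is bounded, so $\lim\zeta_n\notin\spec(a)$. If $\g_b(s)=0$, then $1-gk=1$ in the limit. In both cases $1-gk$ is invertible at $(z,s)$. By continuity, $(z,s)$ is a solution with $\Delta\ge d$. By \eqref{criterion}, this contradicts $z\in\Sigma$. \qed

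\subsection{Estimates at finite $N$}\label{sec:estimates}

Let $\vb U$ be Haar distributed on $U(N)$. We use three published facts.
\begin{itemize}
\item[(F1)] \emph{Asymptotic freeness}~\cite[Theorem 5.4.10]{AGZ}. Consider a product of a fixed positive number of bounded traceless deterministic matrices, in which every other factor is conjugated by $\vb U$. Its normalized trace tends to $0$ in probability. Convergence of the $*$-moments of the factors is not needed, since one can pass to subsequences.
\item[(F2)] \emph{Concentration}~\cite{MM}. If $f:U(N)\to\mathbb R$ is $L$-Lipschitz for the Hilbert--Schmidt norm, then $\Prob(|f-\E f|>t)\le2e^{-cNt^2/L^2}$, with $c>0$ universal.
\item[(F3)] \emph{Comparison with the free model}~\cite[Theorem 1.1]{Parraud}. Let $Q$ be a self-adjoint polynomial in $\vb U,\vb U^*$ and a family $\vb Z$ of deterministic matrices and their adjoints. Let $u$ be a Haar unitary free from $M_N(\C)$. Then
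\[
\big|\E\,\tau_N f(Q(\vb U,\vb Z))-\tau f(Q(u,\vb Z))\big|\le C\|f\|_{C^6}\,N^{-2}\ln^2N,
\]
where $C$ depends only on $Q$ and on a bound for the norms of $\vb Z$.
\end{itemize}

Fix $\Lambda<\infty$ and $\kappa<1$. A \emph{pair} is $(\vb X,\vb Y)$ with $\vb X=\vb U\vb X_0\vb U^*$, where $\vb X_0,\vb Y$ are deterministic and traceless, have norms at most $\Lambda$, and satisfy $\|\vb X\|_2\|\vb Y\|_2\le\kappa$. The constants $C,c$ below depend only on $\Lambda$ and $\kappa$. The limits hold along every sequence of pairs, and hence uniformly over pairs.

Choose $n_0$ so that the bound in Lemma~\ref{haagerup} is at most $1/8$, and let $\Phi=\|(\vb X\vb Y)^{n_0}\|$. Apply (F3) to $((\vb X\vb Y)^{n_0})^*(\vb X\vb Y)^{n_0}$, with a smooth $f\geq0$ equal to $0$ below $1/64$ and to $1$ above $1/16$. The free term vanishes, so $\Prob(\Phi>1/4)\le\E\Tr f\le CN^{-1}\ln^2N$. Since $\Phi$ is $C$-Lipschitz in $\vb U$, (F2) gives
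\begin{equation}\label{good}
\Prob(\Phi\ge1/3)\le Ce^{-cN}.
\end{equation}
On $\Omega=\{\Phi\le1/2\}$ we have
\begin{equation}\label{geometric}
\|(\vb X\vb Y)^n\|+\|(\vb Y\vb X)^n\|\le C\,2^{-n/n_0}\qquad\text{for all }n .
\end{equation}
Define $\vb W,\vb W',\vb S,\widetilde{\vb S}$ by \eqref{defS} on $\Omega$, and as zero elsewhere. They are uniformly bounded. Outside an exponentially small event, the pair $(\vb X^*,\vb Y^*)$ gives $\vb S^*$.

\begin{lemma}\label{main}
Let $(\vb X_\alpha,\vb Y_\alpha)$ be finitely many pairs built from the same $\vb U$, and set
\[
\sigma_{\alpha\beta}=\frac{\tau_N(\vb X_\alpha\vb X_\beta)}{1-\tau_N(\vb X_\alpha\vb X_\beta)\,\tau_N(\vb Y_\alpha\vb Y_\beta)} .
\]
Let $u,v$ be deterministic unit vectors, and let $\vb F$ be deterministic with $\|\vb F\|\le\Lambda$.
\begin{itemize}
\item[(a)] For all $t>0$, $\ \Prob(|u^*\vb S_\alpha v|>t)\le Ce^{-cNt^2}$.
\item[(b)] For $t>0$ and $N\ge N_0(t,\Lambda,\kappa)$, $\ \Prob\big(|u^*(\vb S_\alpha\vb F\vb S_\beta-\sigma_{\alpha\beta}\tau_N(\vb F))v|>t\big)\le Ce^{-cNt^2}$.
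\item[(c)] Let $\vb D_\alpha$ be deterministic, of bounded rank and norm. Suppose that the family of triples $(\vb X_\alpha,\vb Y_\alpha,\vb D_\alpha)$ is closed under taking adjoints, and that $\sigma_{\alpha\beta}\Tr(\vb D_\alpha\vb D_\beta)\to v_{\alpha\beta}$. Then the variables $\xi_\alpha=\sqrt N\Tr(\vb D_\alpha\vb S_\alpha)$ converge jointly in law to centred complex Gaussian variables with $\E\,\xi_\alpha\xi_\beta=v_{\alpha\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Concentration.} Let $\vb Z$ be a fixed product of the matrices just defined and of bounded deterministic matrices. By the resolvent identity, $\vb U\mapsto\vb Z$ is $C$-Lipschitz for the Hilbert--Schmidt norms on the intersection of the events $\Omega$. There, $u^*\vb Zv$ is $C$-Lipschitz and $\tau_N(\vb Z)$ is $CN^{-1/2}$-Lipschitz. Extend their real and imaginary parts to bounded functions on $U(N)$ with the same Lipschitz constants. Then (F2) and \eqref{good} give
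\begin{equation}\label{conc}
\Prob\big(|u^*(\vb Z-\E\vb Z)v|>t\big)\le Ce^{-cNt^2},\qquad \operatorname{Var}\tau_N(\vb Z)\le CN^{-2}.
\end{equation}

\emph{Integration by parts.} We use the invariance of the Haar measure as in~\cite{PV}. For anti-Hermitian $\vb H$, let $\partial_{\vb H}$ be the derivative at $t=0$ along $e^{t\vb H}\vb U$, and extend it complex-linearly in $\vb H$. Then $\E\,\partial_{\vb H}f=0$ for Lipschitz $f$. Since $\partial_{\vb H}\vb X=[\vb H,\vb X]$,
\begin{equation}\label{dS}
\partial_{\vb H}\vb S=\vb W[\vb H,\vb X]\vb W'=\vb W\vb H\vb S-\vb S\vb H\vb W' .
\end{equation}
Before integrating a function of $\vb S$ by parts, we multiply it by a Lipschitz function of $\Phi$ equal to $1$ below $1/3$ and to $0$ above $1/2$, one for each pair involved. By \eqref{good}, these cutoffs and their derivatives change the identities below by $O(N^Ce^{-cN})$, and we omit them from the notation. We write $\partial_{ij}$ when $\vb H=e_ie_j^*$.

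\emph{Proof of (a).} By \eqref{conc} it is enough to show that
\begin{equation}\label{mean}
\|\E\vb S\|=O(1/N).
\end{equation}
By \eqref{dS}, the identity $\sum_i\E\,\partial_{ij}\vb S_{il}=0$ reads $\E[\tau_N(\vb W)\vb S]=\E[\tau_N(\vb S)\vb W']$. Put $\mu=\E\tau_N(\vb S)$ and $\widetilde\mu=\E\tau_N(\widetilde{\vb S})$. The variance bound in \eqref{conc} gives, in operator norm,
\[
\E\tau_N(\vb W)\;\E\vb S=\mu\,(1+\vb Y\,\E\vb S)+O(1/N).
\]
By (F1) and \eqref{geometric}, $\E\tau_N(\vb W)\to1$ and $\mu,\widetilde\mu\to0$. Hence $\E\vb S=\mu+o(|\mu|)+O(1/N)$. Since $\widetilde{\vb S}=\vb Y+\vb Y\vb S\vb Y$, we get
\[
\widetilde\mu=\mu\,\tau_N(\vb Y^2)+o(|\mu|)+O(1/N).
\]
The same argument for the pair $(\vb U^*\vb Y\vb U,\vb X_0)$ exchanges $\mu$ and $\widetilde\mu$, and gives
\[
\mu=\widetilde\mu\,\tau_N(\vb X^2)+o(|\widetilde\mu|)+O(1/N).
\]
As $|\tau_N(\vb X^2)\tau_N(\vb Y^2)|\le\kappa^2<1$, we conclude that $\mu=O(1/N)$. This proves \eqref{mean}.

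\emph{Proof of (b).} Let $\vb Z=\vb X^{(1)}\vb Y^{(1)}\cdots\vb Y^{(n-1)}\vb X^{(n)}$, where all factors are bounded and traceless, the $\vb Y^{(j)}$ are deterministic, and the $\vb X^{(j)}$ are deterministic matrices conjugated by $\vb U$. Write $\vb Z=\vb Z_j^-\vb X^{(j)}\vb Z_j^+$. The integration by parts used in (a) gives
\[
\sum_{j=1}^n\E\big[\tau_N(\vb Z_j^-)\,\vb X^{(j)}\vb Z_j^+-\tau_N(\vb Z_j^-\vb X^{(j)})\,\vb Z_j^+\big]=0 .
\]
The first term for $j=1$ is $\E\vb Z$. Every other term contains a trace that tends to $0$ by (F1). Hence $\|\E\vb Z\|\to0$.

Now consider $(\vb X_\alpha\vb Y_\alpha)^j\vb X_\alpha\,\vb F\,\vb X_\beta(\vb Y_\beta\vb X_\beta)^l$. Split $\vb F$ into its normalized trace and its traceless part. The traceless part gives a word of the type just treated. In the other term, split the central factor $\vb X_\alpha\vb X_\beta$ in the same way, then $\vb Y_\alpha\vb Y_\beta$, and so on. If $j\ne l$, what remains at the end is a word of that type multiplied on one side by a deterministic matrix. The expectation is therefore
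\[
\delta_{jl}\,\tau_N(\vb F)\,\tau_N(\vb X_\alpha\vb X_\beta)^{j+1}\tau_N(\vb Y_\alpha\vb Y_\beta)^j+o(1)
\]
in operator norm. We sum over $j,l$, truncating the series on $\Omega$ by \eqref{geometric}. This gives $\E[\vb S_\alpha\vb F\vb S_\beta]=\sigma_{\alpha\beta}\tau_N(\vb F)+o(1)$, and (b) follows from \eqref{conc}.

\emph{Proof of (c).} Scalars can be absorbed into the $\vb D_\alpha$. By the Cram\'er--Wold device it thus suffices to treat the real variable $\xi=\sum_\alpha\xi_\alpha$. By (a), $\E|\xi_\alpha|^2$ is bounded. By \eqref{dS},
\[
\partial_{\vb H}\xi=\sqrt N\Tr(\vb H\vb Q),\qquad
\vb Q=\sum_\beta\big(\vb S_\beta\vb D_\beta\vb W_\beta-\vb W_\beta'\vb D_\beta\vb S_\beta\big).
\]
The identity $N^{-1/2}\sum_{i,j}\E\,\partial_{ij}\big[(\vb S_\alpha\vb D_\alpha)_{ij}e^{\mathrm it\xi}\big]=0$ becomes
\[
\E\Big[\Big(\tau_N(\vb W_\alpha)\,\xi_\alpha-\sqrt N\,\tau_N(\vb S_\alpha)\Tr(\vb W_\alpha'\vb D_\alpha)+\mathrm it\Tr(\vb S_\alpha\vb D_\alpha\vb Q)\Big)e^{\mathrm it\xi}\Big]=o(1).
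\]
In the first term, $\tau_N(\vb W_\alpha)\to1$ in $L^2$. The second term is $O(N^{-1/2})$ in $L^1$, by \eqref{conc} and \eqref{mean}. For the third, (a) gives $\vb D_\alpha\vb S_\beta\vb D_\beta\to0$ and $\vb D_\alpha(\vb W'_\beta-1)\vb D_\beta=\vb D_\alpha\vb Y_\beta\vb S_\beta\vb D_\beta\to0$. Using (b), we obtain
\[
\Tr(\vb S_\alpha\vb D_\alpha\vb Q)=-\sum_\beta\Tr(\vb D_\alpha\vb D_\beta\vb S_\beta\vb S_\alpha)+o(1)\longrightarrow-\sum_\beta v_{\alpha\beta},
\]
in probability and boundedly. Summing over $\alpha$, the function $f_N(t)=\E e^{\mathrm it\xi}$ satisfies
\[
f_N'(t)=-t\sum_{\alpha,\beta}v_{\alpha\beta}\,f_N(t)+o(1),
\]
locally uniformly in $t$. Hence $f_N(t)\to\exp(-\frac{t^2}2\sum_{\alpha,\beta}v_{\alpha\beta})$.
\end{proof}

\subsection{Proof of (i)}\label{sec:location}

By invariance we may write $\vb A=\vb U\vb A_0\vb U^*$ with $\vb U$ independent of $\vb A_0$, and condition on the sequence $\vb A_0$. The limits below do not depend on it, so they also hold unconditionally.

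We shall use that convergence in $*$-moments passes to inverses, when these are uniformly bounded and the limit is invertible. Indeed, $\vb Z^{-1}=t\sum_n(1-t\vb Z^*\vb Z)^n\vb Z^*$ for a small fixed $t>0$, uniformly in $N$.

\paragraph{Removing the spike.} Let $s=\omega(z_0)$ be separated. Integrating the resolvent of $\vb T$ over $|w-s|=\epsilon_0$ shows that $\|\vb P\|$ is bounded and that
\[
m/N=\tau_N(\vb P)\longrightarrow\frac1{2\pi\mathrm i}\oint\g_b(w)\,dw=0 .
\]
Hence $\vb B$ also converges to $b$. Its resolvent is analytic in the disc and bounded on the circle, so it is uniformly bounded in the disc.

Write $\vb P=\vb R\vb L^*$ with $\vb L^*\vb R=1$. For (i) and (ii) we take $\vb R$ with orthonormal columns and $\vb L^*=\vb R^*\vb P$. For (iii) we take the given matrices. With $\vb J=\vb L^*\vb T\vb R$,
\begin{equation}\label{split}
\vb T=\vb B+\vb R(\vb J-c_0)\vb L^*,\qquad \vb B\vb R=c_0\vb R,\qquad \vb L^*\vb B=c_0\vb L^* .
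\end{equation}

\paragraph{Construction of $\omega_N$.} For $(z,w)$ near $(z_0,s)$, set
\[
\gamma=\tau_N\big((w-\vb B)^{-1}\big),\qquad \vb K=\vb A-(z-w),\qquad \Psi_N(z,w)=\tau_N\big(\vb K(1-\gamma\vb K)^{-1}\big).
\]
The matrix $1-g(\vb A-z_0+s)$ equals $g(\zeta-\vb A)$ if $g\neq0$, and $1$ otherwise. By (H2), $1-\gamma\vb K$ thus has a uniformly bounded inverse on a fixed neighbourhood of $(z_0,s)$, for large $N$. There $\Psi_N$ converges locally uniformly to the function $\Psi$ defined in the same way from $a$ and $b$. By Result~\ref{res1}, $\Psi(z,\omega(z))=0$.

Differentiating \eqref{xy} gives $dx=(1+gx)^2\,dk+x^2\,dg$, and $\g_b'(s)=-g^2-\tau(y^2)$. At $(z_0,s)$ we find
\[
\partial_w\Psi=1-\tau(x^2)\tau(y^2),\qquad \partial_z\Psi=-1-g^2\tau(x^2).
\]
The first is nonzero, because $|\tau(x^2)\tau(y^2)|\le\theta\eta<1$. By Rouch\'e's theorem, for $z$ in a fixed closed disc $\mathcal D$ around $z_0$ and large $N$, the function $\Psi_N(z,\cdot)$ has a unique zero $\omega_N(z)$ near $s$. It is analytic in $z$ and tends to $\omega(z)$ uniformly. For later use, put
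\[
\sigma=\frac\theta{1-\theta\eta}=\frac\rho\Delta,\qquad \sigma'=\frac{\tau(x^2)}{1-\tau(x^2)\tau(y^2)},
\]
and note that
\begin{equation}\label{identities}
1+\sigma h_b(s)=\frac1\Delta,\qquad
\omega'(z_0)=\frac{1+g^2\tau(x^2)}{1-\tau(x^2)\tau(y^2)}=1-\sigma'\g_b'(s).
\end{equation}

\paragraph{Uniform estimates.} At $w=\omega_N(z)$, set $\vb\Gamma=(w-\vb B)^{-1}$, $\vb Y=\vb\Gamma-\gamma$ and $\vb X=\vb K(1-\gamma\vb K)^{-1}$. Both $\vb X$ and $\vb Y$ are exactly traceless. Since $\theta\eta<1$, we can shrink $\mathcal D$ so that they form a pair, with fixed $\Lambda$ and $\kappa$, for all $z\in\mathcal D$ and large $N$. They are analytic and uniformly Lipschitz in $z$. By \eqref{good} on a finite grid, the event $\mathcal E=\{\Phi\le1/2\text{ on }\mathcal D\}$ has probability at least $1-Ce^{-cN}$. On $\mathcal E$, \eqref{factor} and \eqref{resolvent} give
\begin{equation}\label{GN}
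(z-\vb A-\vb B)^{-1}=\vb\Gamma+\vb\Gamma\vb S\vb\Gamma,\qquad z\in\mathcal D .
\end{equation}
If $m=0$ then $\vb B=\vb T$, so $\vb M$ has no eigenvalue in $\mathcal D$.

Let $\vb V_1,\vb V_2$, of size $N\times m$, and $\vb F$ be deterministic, bounded and uniformly Lipschitz in $z$. Let $\vb S_\alpha,\vb S_\beta\in\{\vb S,\vb S^*\}$. Then, in probability,
\begin{equation}\label{iso}
\sup_{\mathcal D}\|\vb V_1^*\vb S\vb V_2\|\to0,\qquad
\sup_{\mathcal D}\big\|\vb V_1^*\big(\vb S_\alpha\vb F\vb S_\beta-\sigma_{\alpha\beta}\tau_N(\vb F)\big)\vb V_2\big\|\to0 .
\end{equation}
Indeed, the norm of an $m\times m$ matrix is at most twice the maximum of its sesquilinear form over a $1/4$-net of the unit sphere, and there is such a net with at most $9^{2m}$ points. Since $m=o(N)$, the bounds of Lemma~\ref{main}(a),(b) survive a union bound over pairs of net points and over a fixed finite grid in $z$. As $N\to\infty$ and $z\to z_0$, the coefficient $\sigma_{\alpha\beta}$ tends to $\sigma$ for $(\vb S^*,\vb S)$ and $(\vb S,\vb S^*)$, and to $\sigma'$ for $(\vb S,\vb S)$.

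\paragraph{Counting.} By \eqref{split}, \eqref{GN} and Sylvester's determinant identity,
\begin{equation}\label{secular}
\frac{\det(z-\vb M)}{\det(z-\vb A-\vb B)}=\frac{\det\big(\omega_N(z)-\vb J-\vb E(z)\big)}{(\omega_N(z)-c_0)^m},
\qquad
\vb E(z)=\frac{\vb J-c_0}{\omega_N(z)-c_0}\,\vb L^*\vb S\vb R .
\end{equation}
By \eqref{iso}, $\sup_{\mathcal D}\|\vb E\|\to0$. Take $r$ so small that $z\in\mathcal D$ and $0<|\omega(z)-s|<\epsilon_0$ whenever $0<|z-z_0|\le r$. On the circle $|z-z_0|=r$, the matrix $(\omega_N-\vb J)^{-1}=\vb L^*(\omega_N-\vb T)^{-1}\vb R$ is bounded, by \eqref{separated}. With probability tending to one, $\det(\omega_N-\vb J-t\vb E)$ therefore has no zero on the circle for any $t\in[0,1]$. Its number of zeros inside is then independent of $t$.

At $t=0$ the determinant is $\prod_j(\omega_N(z)-s_j)$, where the $m$ eigenvalues $s_j$ of $\vb J$ tend to $s$ uniformly. By Rouch\'e's theorem each factor has $q$ zeros. This proves (i).

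\paragraph{The case $\omega(z_0)=\infty$.} By Result~\ref{res1} with $a$ and $b$ exchanged, the exchanged problem has a solution $(z_0,\zeta)$ with $\Delta>0$, and $\g_a(\zeta)=\tau(G)=0$. Repeat the construction of $\omega_N$ for $w$ near $\zeta$, with $\gamma=\tau_N((w-\vb A)^{-1})$ and $\vb K=\vb T-(z-w)$. The resolvent of $\vb A$ is bounded by (H2), and $1-\gamma\vb K$ has a bounded inverse because $\gamma$ is small. We obtain a pair $\vb X=(w-\vb A)^{-1}-\gamma$, $\vb Y=\vb K(1-\gamma\vb K)^{-1}$, and
\[
z-\vb M=(1-\gamma\vb K)(1-\vb Y\vb X)(w-\vb A).
\]
On the corresponding event $\mathcal E$, this matrix is invertible for all $z$ near $z_0$. \qed

\subsection{Proof of (ii)}\label{sec:vectors}

Since (i) holds for every small $r$, the outliers $\lambda$ tend to $z_0$ uniformly, in probability. We evaluate all matrices at $z=\lambda$, which is legitimate because \eqref{iso} is uniform in $z$.

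The eigenvalue equation reads $(\lambda-\vb A-\vb B)\phi=\vb R(\vb J-c_0)\vb L^*\phi$. By \eqref{split} and \eqref{GN},
\begin{equation}\label{eigvec}
\phi=u+\vb\Gamma\vb Su,\qquad u=\vb R\psi,\qquad \psi=\frac{\vb J-c_0}{\omega_N-c_0}\,\vb L^*\phi .
\end{equation}
Substituting the first formula into the last gives $(\omega_N-\vb J-\vb E)\psi=0$. Hence $\|(\vb T-s)u\|=\|(\vb J-s)\psi\|=o(\|u\|)$. By \eqref{iso}, $\vb\Pi\phi=\vb R\vb R^*\phi=u+o(\|u\|)$.

Expand $\phi^*\vb F\phi$ using \eqref{eigvec}. The first estimate in \eqref{iso} removes the cross terms, and the second gives
\[
\phi^*\vb F\phi=u^*\vb Fu+\big(\sigma\,\tau_N(\vb\Gamma_s^*\vb F\vb\Gamma_s)+o(1)\big)\|u\|^2 .
\]
For $\vb F=1$ this reads $1=(1+\sigma h_b(s)+o(1))\|u\|^2$, so $\|u\|^2\to\Delta$ by \eqref{identities}. As $\sigma\Delta=\rho$, both \eqref{overlap} and \eqref{profile} follow.

If $m=q=1$, the right and left eigenvectors are proportional to $\phi_0=(1+\vb\Gamma\vb S)\vb R$ and $\ell_0^*=\vb L^*(1+\vb S\vb\Gamma)$. By \eqref{iso} and \eqref{identities},
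\[
\|\phi_0\|^2=\frac{\|\vb R\|^2}\Delta+o(1),\qquad
\|\ell_0\|^2=\frac{\|\vb L\|^2}\Delta+o(1),\qquad
\ell_0^*\phi_0=1+\sigma'\tau_N(\vb\Gamma^2)+o(1)\to\omega'(z_0).
\]
Since $\|\vb R\|\,\|\vb L\|=\|\vb P\|$, this is \eqref{condition}. \qed

\subsection{Proof of (iii)}\label{sec:fluct}

\paragraph{The Gaussian matrix.} Let $\Xi_N(z)=\sqrt N\,\vb L^*\vb S(z)\vb R$ on $\mathcal E$, and $0$ elsewhere. Let $R_j,L_i$ be the columns of $\vb R,\vb L$. Apply Lemma~\ref{main}(c) to the triples $(\vb X(z_0),\vb Y(z_0),R_jL_i^*)$ and their adjoints. Since
\[
\Tr(R_jL_i^*\,L_kR_l^*)=(\vb L^*\vb L)_{ik}(\vb R^*\vb R)_{lj},\qquad
\Tr(R_jL_i^*\,R_lL_k^*)=\delta_{il}\delta_{jk},
\]
we obtain $\Xi_N(z_0)\to\Xi$ in law, with the covariances \eqref{cov}.

The function $\Xi_N$ is analytic, and $\E\|\Xi_N(z)\|^2\le C$ on $\mathcal D$ by Lemma~\ref{main}(a). By Cauchy's formula, the supremum of $\|\Xi_N'\|$ on a smaller disc is tight. Hence $\Xi_N(z)-\Xi_N(z_0)\to0$ in probability, uniformly on any neighbourhood shrinking to $z_0$.

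Every minor of $\Xi$ is almost surely nonzero. Indeed, $\sigma>0$ because $a$ is not scalar, and $Q_L,Q_R$ are positive definite because $\vb L^*\vb R=1$. So the support of the law of $\Xi$ is a real subspace whose complex span is $M_m(\C)$. A nonzero holomorphic polynomial cannot vanish identically on such a subspace, so it is nonzero almost surely. In particular, $F_p\not\equiv0$ almost surely.

\paragraph{Reduction of the determinant.} The remaining step is Lidskii's perturbation argument~\cite{Lidskii}; see~\cite{BGR,Rochet} for Jordan blocks in outlier problems. Put $\epsilon=\omega_N(z)-s_N$. In the matrix $\omega_N-\vb J-\vb E$, delete the last row and the first column of each Jordan block. What remains is $-1+O(|\epsilon|+\|\vb E\|)$, and the two blocks coupling it to the deleted rows and columns are $O(|\epsilon|+\|\vb E\|)$. When $\vb E=0$, its Schur complement is $\diag(\epsilon^{p_j})$. In general the Schur complement is therefore
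\[
\diag(\epsilon^{p_j})-\widehat{\vb E}+O\big(|\epsilon|\,\|\vb E\|+\|\vb E\|^2\big),
\]
where the hat denotes the $n\times n$ submatrix of last rows and first columns. The last row of each block of $\vb J-c_0$ has $s_N-c_0$ as its only nonzero entry. So \eqref{secular} gives $\widehat{\vb E}=(1+O(\epsilon))N^{-1/2}\,\widehat\Xi_N(z)$.

Fix $p$ and set $w_N(z)=N^{1/(2p)}(\omega_N(z)-s_N)$. For fixed $\varrho$, the set $\{|z-z_0|\le r,\ |w_N(z)|\le\varrho\}$ shrinks to $z_0$. On this set, multiply row $j$ of the Schur complement by $N^{\min(p_j,p)/(2p)}$. Up to $o(1)$, that row becomes
\[
w_N^{p_j}e_j^*\quad(p_j<p),\qquad
w_N^{p}e_j^*-e_j^*\widehat\Xi_N(z_0)\quad(p_j=p),\qquad
-e_j^*\widehat\Xi_N(z_0)\quad(p_j>p).
\]
Pass to a Skorokhod representation in which these errors and $\Xi_N(z_0)$ converge almost surely. Up to a sign and a power of $N$, the determinant $\det(\omega_N-\vb J-\vb E)$ then equals $F_p(w_N(z))+o(1)$, uniformly on the set.

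For large $N$, the function $w_N$ takes each value of modulus at most $\varrho$ exactly $q$ times in $|z-z_0|<r$. Take any disc whose boundary avoids the zeros of $F_p$, and apply Rouch\'e's theorem on its preimage under $w_N$. The number of outliers $\lambda$ with $w_N(\lambda)$ in the disc is eventually $q$ times the number of zeros of $F_p$ in it. This proves the convergence to the zeros of \eqref{poly}.

\paragraph{A simple outlier.} If $m=q=1$, then $F_1(w)=w-\Xi$, so $\sqrt N(\lambda-z_N)\to Z=\Xi/\omega'(z_0)$. Here $Q_LQ_R=\lim\|\vb P\|^2$. By \eqref{identities}, $1/\omega'(z_0)=1+\mathcal R'\g_b'(s)$ and $\sigma'=\mathcal R'\omega'(z_0)$. Substituting these into \eqref{cov} gives \eqref{variance}. \qed

\end{document}
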